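\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ep}[1]{\E\!\left[#1\right]}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A Short Proof of the Cube-Root Bound\\ for Linear Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knudsen showed that if $n$ keys are hashed into $m \ge n$ chains by
$h(x) = ((ax+b) \bmod p) \bmod m$, or by multiply-shift, then the longest chain
has expected length $O(\sqrt[3]{n\log n})$. We give a short elementary proof
that covers both hash functions at once. It averages one deterministic
inequality over the multiplier, and needs neither the prime number theorem nor
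a tail bound. With a classical fact about divisors added, the same proof gives
the slightly better bound $O(n^{1/3}(\log n)^{1/4})$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $m \le p$, and draw $a$ and $b$ independently and
uniformly from $[p] = \{0,1,\ldots,p-1\}$. Linear hashing sends a key
$x \in [p]$ to the bin $h(x) = ((ax+b) \bmod p) \bmod m$. For a set $X$ of
$n \le m$ keys, the longest chain of the resulting table has length
\[
	M = \max_{y \in [m]} \left|\{x \in X \mid h(x) = y\}\right| \, .
\]
Knudsen \cite{knudsen} proved that $\Ep{M} = O(\sqrt[3]{n \log n})$, and that
the same holds for the multiply-shift function of Dietzfelbinger et al.\
\cite{dhkp}. We reprove these two results, for all values of the parameters, as
Theorems~\ref{thm:modP} and~\ref{thm:shift}. The proofs use no outside results.

The argument is as follows. Fix $a$, and take a fullest bin for each multiplier
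$sa$, where $s$ runs over the odd numbers of size about $\sqrt[3]{n \log n}$. Let
$\mu(x)$ be the number of these bins that contain the key $x$, so that
$\sum_x \mu(x)$ is their total size. Let $d(x)$ be the number of other keys that
$a$ maps very close to $x$. The sum $\sum_x d(x)$ is small on average, because it
counts collisions. The sum $\sum_x \mu(x)^2/(1+d(x))$ is always small, because
the bins for $s$ and $t$ share at most $\gcd(s,t)$ groups of close keys. A
one-line inequality bounds $\sum_x \mu(x)$ in terms of these sums.

\subsection{Related work}

Linear hashing is due to Carter and Wegman \cite{cw}, whose collision bound gives
$\Ep{M} = O(\sqrt n)$. The closest earlier work is Knudsen's \cite{knudsen}, and
we keep its central idea: compare a multiplier with its small multiples, whose
bins overlap little, and charge their loads to close pairs. The reduction from
bins to intervals is also his. The counting is different. Knudsen fixes a load
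threshold and selects the prime multiples that exceed it. He then counts close
pairs with multiplicities using the Cauchy--Schwarz inequality, derives a tail
bound from the prime number theorem, and sums the tail. We count keys with
weights instead. The resulting inequality is linear in the loads and does not
need the multiples to be prime, so those steps are replaced by taking one
expectation.

Westover \cite{westover} adapted Knudsen's proof to composite moduli. Bakshi,
Conway, Koml\'os, Kuszmaul and Westover \cite{bckkw} found another route, through
work of Konyagin, Ruzsa and Schlag \cite{krs}. It gives the weaker bound
$n^{1/3}\exp(O(\sqrt{\log n \log\log n}))$ and requires $p$ to be much larger
than the keys. They also construct key sets with
$\Ep{M} \ge \exp(\Omega(\log n/\log\log n))$, a bound that they report was found
independently by Zamir.

Two of our tools are familiar from elsewhere. The weight $1/(1+d(x))$ is the one
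in the Caro--Wei bound for independent sets; see \cite{as}. Averaging over small
multipliers at the cost of a sum of greatest common divisors is a step in
Burgess's method for character sums. There too, one gains by choosing
multipliers with few prime factors, as in our closing remark; see de la
Bret\`eche, Munsch and Tenenbaum \cite{bmt}.

\section{Preliminaries}

We write $\Z_r$ for the integers modulo $r$ and $\Z_r^*$ for its units. For
$z \in \Z_r$, let $\norm{z}$ be the least absolute value of an integer
representing $z$. For $A \subseteq \Z_r$ put $sA = \{sx \mid x \in A\}$. Let
$H_n = 1 + \frac12 + \cdots + \frac1n$. Throughout, $n \ge 2$ is the number of
keys.

A \emph{window} is a subset of $\Z_r$ of the form
$\{y + j \mid j \in \Z,\ 0 \le j < r/n\}$ with $y \in \Z_r$. The \emph{load}
$L(A)$ is the largest number of elements of $A$ in one window.

We use the standard collision bound (compare \cite{cw,dhkp}). If $r$ is a prime
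or a power of two, $z \in \Z_r$ is non-zero, and $a$ is uniform in $\Z_r^*$, then
for every $\varepsilon > 0$,
\begin{equation}
	\label{eq:collision}
	\Pr\bigl[\norm{az} < \varepsilon r\bigr] \le 4\varepsilon \, .
\end{equation}
Indeed, with $g = \gcd(z,r)$, multiplication by $z$ maps $\Z_r$ onto the
multiples of $g$, and each is hit $g$ times. So at most $2\varepsilon r$ elements
$a \in \Z_r$ satisfy $0 < \norm{az} < \varepsilon r$. There are at least $r/2$
units, and $az \neq 0$ for each of them.

\section{Main Result}

Lemma~\ref{lem:main} is the deterministic inequality and Lemma~\ref{lem:average}
is its average. Both theorems then follow by placing each bin in a window.

\begin{lemma}
	\label{lem:main}
	Let $k$ be a positive integer with $8k \le n$, and let $S$ be a set of integers
	in $(2k,4k)$, each coprime to $r$. Call $x,x' \in \Z_r$ \emph{close} if
	$\norm{x-x'} < \frac{r}{2kn}$. For $A \subseteq \Z_r$, let $P(A)$ be the number
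	of ordered pairs of distinct close elements of $A$. Then for every
	$\lambda > 0$,
	\[
		\sum_{s \in S} L(sA)
		\le \lambda P(A) + 4k|S| + \frac{1}{\lambda}\sum_{s,t \in S} \gcd(s,t) \, .
	\]
\end{lemma}
\begin{proof}
For each $s \in S$ choose a set $Y_s \subseteq A$ of size $L(sA)$ such that
$sY_s$ lies in a window. Thus for $x \in Y_s$ we have $sx = y_s + j_s(x)$ in
$\Z_r$, with $j_s(x)$ an integer in $[0,r/n)$.

We claim that for all $s,t \in S$, equal or not, $Y_s \cap Y_t$ splits into at
most $\gcd(s,t)$ groups of pairwise close elements. Group the elements by
$j_s(x) \bmod s$. If $j_s(x) - j_s(x') = si$ for an integer $i$, then $x - x' = i$
in $\Z_r$ and $|i| < \frac{r}{sn}$, so $x$ and $x'$ are close. To count the
groups, note that for any $x,x' \in Y_s \cap Y_t$,
\[
	t\,\bigl(j_s(x) - j_s(x')\bigr) = s\,\bigl(j_t(x) - j_t(x')\bigr)
\]
as integers, because both sides represent $st(x-x')$ and have absolute value
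less than $4kr/n \le r/2$. Hence $t\,j_s(x) \bmod s$ is constant on
$Y_s \cap Y_t$. This leaves at most $\gcd(s,t)$ values for $j_s(x) \bmod s$ and
proves the claim.

Let $d(x)$ be the number of elements of $A \setminus \{x\}$ close to $x$, and
give $x$ the weight $1/(1+d(x))$. A group has weight at most $1$, so
$Y_s \cap Y_t$ has weight at most $\gcd(s,t)$. Let $\mu(x)$ be the number of
$s \in S$ with $x \in Y_s$. Summing over the pairs with $s = t$, and then over all
pairs, gives
\[
	\sum_{x \in A} \frac{\mu(x)}{1+d(x)} \le 4k|S|
	\qquad\text{and}\qquad
	\sum_{x \in A} \frac{\mu(x)^2}{1+d(x)} \le \sum_{s,t \in S} \gcd(s,t) \, .
\]
Finally, every $x \in A$ satisfies
\[
	\mu(x) \le \lambda\, d(x) + \mu(x) \cdot \frac{1+\mu(x)/\lambda}{1+d(x)} \, ,
\]
since either $\mu(x) \le \lambda d(x)$ or the fraction exceeds $1$. Sum this over
$A$, using $\sum_x \mu(x) = \sum_s L(sA)$ and $\sum_x d(x) = P(A)$.
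\end{proof}

\begin{lemma}
	\label{lem:average}
	Let $r$ be a prime or a power of two, let $X \subseteq \Z_r$ have $n$ elements,
	and let $a$ be uniform in $\Z_r^*$. Then
	$\Ep{L(aX)} \le 22\left\lceil \sqrt[3]{nH_n}\,\right\rceil$.
\end{lemma}
\begin{proof}
Put $k = \lceil \sqrt[3]{nH_n}\,\rceil$. Since $L(aX) \le n$, we may assume that
$8k \le n$. Let $S$ consist of the $k$ odd integers in $(2k,4k)$. They are coprime
to $r$, as $4k < n \le r$, so each $sa$ is uniform in $\Z_r^*$. By
\eqref{eq:collision}, $\Ep{P(aX)} \le n^2 \cdot \frac{4}{2kn} = \frac{2n}{k}$.
Taking expectations in Lemma~\ref{lem:main} with $A = aX$ therefore gives
\begin{equation}
	\label{eq:average}
	|S| \cdot \Ep{L(aX)}
	\le \frac{2\lambda n}{k} + 4k|S| + \frac{1}{\lambda}\sum_{s,t \in S}\gcd(s,t) \, .
\end{equation}
At most $(4k/g)^2$ pairs have greatest common divisor $g$, so the last sum is at
most $\sum_{g \le 4k} 16k^2/g \le 16k^2H_n$. With $\lambda = H_n$ we obtain
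$\Ep{L(aX)} \le 2nH_n/k^2 + 20k \le 22k$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{knudsen}}]
	\label{thm:modP}
	Suppose that $p \ge m \ge n$ with $p$ prime, and that $X \subseteq [p]$ has $n$
	elements. For independent uniform $a,b \in [p]$, the longest chain of
	$h(x) = ((ax+b) \bmod p) \bmod m$ on $X$ satisfies
	\[
		\Ep{M} = O\!\left(\sqrt[3]{n \log n}\right) .
	\]
\end{theorem}
\begin{proof}
The event $a = 0$ contributes $n/p \le 1$ to $\Ep{M}$, so condition on
$a \neq 0$. If $m = p$, then $h$ is injective. Otherwise $m$ is a unit of $\Z_p$.
If $h(x) = y$, then $ax + b = y + mj$ in $\Z_p$ for an integer $j$ with
$0 \le j < p/m \le p/n$, that is,
\[
	m^{-1}ax = m^{-1}(y-b) + j \, .
\]
So $m^{-1}a$ maps each bin into a window, and $M \le L(m^{-1}aX)$ for every $b$.
As $m^{-1}a$ is uniform in $\Z_p^*$, Lemma~\ref{lem:average} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{knudsen}}]
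	\label{thm:shift}
	Suppose that $q \ge m \ge n$ with $q$ and $m$ powers of two, and that
	$X \subseteq [q]$ has $n$ elements. For a uniform odd $a \in [q]$, the longest
	chain of $h(x) = \left\lfloor \frac{ax \bmod q}{q/m} \right\rfloor$ on $X$
	satisfies
	\[
		\Ep{M} = O\!\left(\sqrt[3]{n \log n}\right) .
	\]
\end{theorem}
\begin{proof}
If $h(x) = y$, then $ax = y(q/m) + j$ in $\Z_q$ for an integer $j$ with
$0 \le j < q/m \le q/n$. Hence $M \le L(aX)$, and Lemma~\ref{lem:average} applies.
\end{proof}

\begin{remark}
A smaller set $S$ improves both theorems to
$\Ep{M} = O(n^{1/3}(\log n)^{1/4})$. Let $\tau(s)$ be the number of divisors of
$s$. By a theorem of Hardy and Ramanujan \cite[Theorem 432]{hw}, for each fixed
$c > \ln 2$, all but $o(N)$ of the positive integers $s \le N$ have
$\tau(s) \le (\ln N)^c$. Put $\lambda = (\ln n)^{3/4}$ and
$k = \lceil \sqrt[3]{\lambda n}\,\rceil$, and let $S$ consist of the odd
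$s \in (2k,4k)$ with $\tau(s) \le \lambda$. For large $n$ we have $8k \le n$ and,
since $3/4 > \ln 2$, also $|S| \ge k/2$. Inequality \eqref{eq:average} holds for
this choice by the same proof, and each $s \in S$ satisfies
\[
	\sum_{t \in S} \gcd(s,t) \le \sum_{g \mid s} g \cdot \frac{4k}{g} \le 4k\lambda \, .
\]
Therefore $\Ep{L(aX)} \le 4\lambda n/k^2 + 8k \le 12k$, and this bound can replace
Lemma~\ref{lem:average} in both proofs.
\end{remark}

\end{document}
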